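\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=24mm,bottom=24mm,left=26mm,right=26mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\parskip 6pt

\title[Truncated Rademacher Expansion for K3 Surface]{Truncated
Rademacher Expansion for K3 Surface: the Remainder and the Number of Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the remainder of the Rademacher expansion of Eguchi and Hikami
for the multiplicities of massive representations in the elliptic genus of
K3, both compact and decompactified. After $\sqrt n$ terms it is
$O(n^{-1/18+\ep})$ for every $n$, and $O(n^{-1/4+\ep})$ for almost every $n$.
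The exponent $1/4$ is sharp, and its validity for every $n$ would imply a
case of the Lindel\"of hypothesis. The number of terms needed to recover the
multiplicity by rounding has exact order $\sqrt n/\log n$, and we find the
threshold for the constant.
\end{abstract}

\maketitle

\section{Introduction}

Hardy and Ramanujan~\cite{HR} found that the partition number $p(n)$ is the
integer nearest to a sum of about $\sqrt n$ explicit terms, and
Rademacher~\cite{Ra} turned their sum into a convergent series. The size of
the remainder after $\alpha\sqrt n$ terms has been studied ever since.
Lehmer~\cite{Le} obtained $O(n^{-1/2}\log n)$ by taking absolute values.
Cancellation in the tail saves a further factor $n^{-\delta+\ep}$. This was
first shown by Folsom and Masri~\cite{FM} for squarefree $24n-1$. The values
$\delta=1/168$ and $\delta=1/147$ came next~\cite{AA,AD}, and the record
$\delta=1/36$ is due to Andersen and Wu~\cite{AW}, whose estimate for a
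single dyadic block already saves $1/20$. Ahlgren and Andersen~\cite{AA}
noted that a conjecture of Linnik--Selberg type would give $\delta=1/4$, and
that computations suggest this value to be optimal.

For a mock theta function of weight $1/2$, such cancellation is needed even
to make the remainder at $\alpha\sqrt n$ tend to zero. The exact formula for
Ramanujan's $f(q)$ is due to Bringmann and Ono~\cite{BO}. Its remainder is
$O(n^{-1/147+\ep})$ by the work of Ahlgren and Dunn~\cite{AD} and of
Sun~\cite{Su}, who obtained the same saving for a large class of multiplier
systems.

Eguchi and Hikami~\cite{EH} gave an expansion of this type for the number
$A_n$ of massive representations in the elliptic genus of the K3 surface, and
for a companion $A_n^\circ$ attached to the decompactified surface. They
examined its truncations numerically. Proofs of convergence were later given
by Cheng and Duncan~\cite{CD} and, with effective bounds, by
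Gannon~\cite{Ga}.

In this paper we make both expansions quantitative. Let $R(n,N)$ be the
remainder after the terms with $c\le N$. We prove
\begin{align*}
 R(n,\alpha\sqrt n)&\ll n^{-\frac1{18}+\ep}&&\text{for every $n$,}\\
 \sup_{N\ge\alpha\sqrt n}|R(n,N)|&\ll n^{-\frac14+\ep}
 &&\text{for all but $O(X^{1-\ep})$ of the $n\le X$.}
\end{align*}
The second estimate has the conjectured exponent $\delta=1/4$, and we show
that no larger exponent is possible in it. We then consider the point $\nu(n)$
from which on all partial sums round to the correct integer. It has order
$\sqrt n/\log n$ for every large $n$, and the inequality
\[
 \nu(n)\le\kappa\,\frac{\sqrt{8n-1}}{\log(8n-1)}
\]
holds outside a set with a power saving if $\kappa>2\pi$, while it fails for
$X^{1-o(1)}$ of the $n\le X$ if $\kappa<2\pi$. We do not prove the exponent
$1/4$ for every $n$. We show instead that this would imply the Lindel\"of
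hypothesis for quadratic twists of certain Maass forms.

The bound for every $n$ follows known lines. The passage to binary quadratic
forms goes back to Hooley~\cite{Ho} and is used in~\cite{FM,Ga}, and the
control of Heegner points by Maass forms is that of Duke~\cite{Du}. The
combination of smoothing with a cubic moment is taken from~\cite{ADu,AW}; we
gain by letting the smoothing depend on $n$. The main new ingredient is the
large sieve inequality~\eqref{LS}, which goes beyond the classical one by
using the three-term relation for Dedekind sums. We know of no earlier result
with the exponent $1/4$ for almost all $n$, for this or a similar expansion.

The plan is the following. Section~\ref{sec:K3} recalls the expansion.
In section~\ref{sec:Heegner} we express its partial sums through Maass forms
and treat every $n$ (Theorem~\ref{thm1}). Section~\ref{sec:sieve} contains
the large sieve, the sharp bound for almost all $n$ (Theorem~\ref{thm2}) and
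the number of terms (Theorem~\ref{thm3}). The connection with the Lindel\"of
hypothesis (Theorem~\ref{thm4}) is in section~\ref{sec:Lind}. We close with
some remarks, and two technical estimates are placed in the appendices.

\section{Elliptic Genus of K3 Surface and Rademacher Expansion}\label{sec:K3}

\subsection{Compact and Non-Compact Cases}
When the elliptic genus of K3 is decomposed into $\mathcal N=4$ characters,
the massive character of weight $n+\frac14$ occurs $A_n=90,462,1540,\dots$
times. After decompactification it occurs $A_n-A_n^\circ$ times, where
$A_n^\circ=-6,14,-28,\dots$ are again integers~\cite{EH}.

We write $e(x)=\E^{2\pi\I x}$ and $\omega(d,c)=\E^{-3\pi\I s(d,c)}$, where
$s(d,c)$ is the Dedekind sum. For $c\ge1$ and $n\in\mathbb Z$ put
\begin{equation}\label{Sc}
 S_c(n)=\frac1{\sqrt c}\sum_{\substack{d\bmod c\\(c,d)=1}}
 \omega(d,c)\,e\Bigl(\frac{nd}{c}\Bigr)
 =\sum_{\substack{k\bmod 4c,\ k\equiv1\ (4)\\k^2\equiv1-8n\ (8c)}}
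 \sin\frac{\pi k}{2c}.
\end{equation}
The second equality is the identity recalled in~\cite[\S4.2]{EH}, with $k$
and $-k$ paired. Throughout the paper
\[
 D=8n-1,
\]
and $M=1$ in the compact case, $M=2$ in the non-compact case. The exact
formulas of~\cite{EH} (see also~\cite{CD,Ga}) state that
\begin{equation}\label{exact}
 \frac8{\sqrt D}\sum_{M\mid c}S_c(n)\sinh\frac{\pi\sqrt D}{2c}
 =\begin{cases}A_n&\text{for $M=1$,}\\A_n^\circ&\text{for $M=2$.}\end{cases}
\end{equation}
We treat the two cases together. From now on \emph{all sums over $c$ or $c'$
run over positive multiples of $M$}. For real $N>0$ the remainder is
\[
 R(n,N)=\frac8{\sqrt D}\sum_{c>N}S_c(n)\sinh\frac{\pi\sqrt D}{2c}.
\]
We shall use the abbreviations
\[
 E(n,N)=\exp\frac{\pi\sqrt D}{2N},\qquad
 N_0(n)=\max\Bigl(1,\frac{\sqrt D}{\log^2D}\Bigr).
\]
Note that $E(n,N)$ is bounded for $N\ge\alpha\sqrt n$. The letter $\ep$
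denotes an arbitrarily small positive number, which may change from line to
line and on which implied constants may depend.

We need two bounds for a single term, with $\tau$ the divisor function:
\begin{equation}\label{Weil}
 |S_c(n)|\le\tau(c)\quad\text{for all $c$},\qquad
 |S_c(n)|\ge\frac1c\quad\text{if $c$ is a power of $2$}.
\end{equation}
Both hold for all $n\in\mathbb Z$. Indeed, $S_c(n)$ is the imaginary part of
$\sum_ke(k/4c)$, which factors over the primes. At the prime $2$ there is
exactly one $k$, and it is odd; this gives the second bound. For odd
$p^a\,\|\,c$ there are at most two roots, unless $p\mid D$ and $a\ge2$. In
that case the set of roots is stable under $k\mapsto k+p^{a-1}$, and the
factor vanishes.

\subsection{Partial Summation}
We set
\[
 B(n;C,C')=\sum_{C<c\le C'}S_c(n),\qquad
 B^*(n,C)=\max_{1\le\xi\le2}|B(n;C,\xi C)|.
\]
Partial summation in each dyadic block, together with $\sinh x\le x\E^x$,
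gives
\begin{align}
 |R(n,N)|&\le4\pi E(n,N)\sum_{C=N,2N,4N,\dots}\frac1C
 \Bigl(|B(n;C,2C)|+\int_1^2|B(n;C,\xi C)|\dd\xi\Bigr)\label{blocks}\\
 &\le8\pi E(n,N)\sum_{C=N,2N,4N,\dots}\frac{B^*(n,C)}C.\notag
\end{align}
In the other direction, for smooth $g$ of compact support in $(0,\infty)$,
\begin{equation}\label{inverse}
 \sum_cS_c(n)\,g\Bigl(\frac cC\Bigr)=\frac{\sqrt D}8\int_0^\infty R(n,x)\,
 \frac{\mathrm d}{\mathrm dx}
 \Bigl(\frac{g(x/C)}{\sinh(\pi\sqrt D/2x)}\Bigr)\dd x .
\end{equation}

\section{Heegner Points and Maass Cusp Forms}\label{sec:Heegner}

\subsection{Poincar\'e Series of Weight Zero}
Let $\Gamma=\Gamma_0(2M)$. Let $\mathcal Q_D$ be the set of positive definite
integral forms $Q=[2c,k,b]$ of discriminant $-D$, primitive or not, with
$M\mid c$ and $k\equiv1\pmod4$. The root of $Q$ is
$z_Q=(-k+\I\sqrt D)/4c$. The group $\Gamma$ acts on $\mathcal Q_D$ with
finitely many orbits, and all stabilizers are $\{\pm1\}$ because
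$-D\equiv1\pmod 8$. For a function $F$ on $\Gamma\backslash\mathbb H$ we put
\[
 W_D(F)=\sum_{Q\in\Gamma\backslash\mathcal Q_D}F(z_Q).
\]
For $\psi\in C_c^\infty(0,\infty)$ consider the Poincar\'e series
\[
 P_\psi(z)=-\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 \psi(\Im\gamma z)\,\sin(2\pi\Re\gamma z),
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. Since translations change
$k$ by multiples of $4c$, unfolding and~\eqref{Sc} give
\begin{equation}\label{unfold}
 W_D(P_\psi)=\sum_cS_c(n)\,\psi\Bigl(\frac{\sqrt D}{4c}\Bigr).
\end{equation}

The function $P_\psi$ is smooth, compactly supported modulo $\Gamma$, and odd
under $z\mapsto-\bar z$. This reflection fixes every cusp of $\Gamma$, so the
Eisenstein series are even, as are the constants. Hence $P_\psi$ has an
expansion, uniformly convergent on compact sets~\cite[Chapter 7]{Iw}, in a
real orthonormal basis of odd Maass cusp forms
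\[
 u_j(z)=\rho_j\sqrt y\,K_{\I t_j}(2\pi y)\sin2\pi x+\cdots .
\]
We have $t_j\ge t_1>0$ by~\cite{Hu}, and the number of $t_j$ in $[T,T+1]$ is
$O(1+T)$. We define
\begin{align*}
 \alpha_j(n)&=\frac{\rho_j\,W_D(u_j)}{D^{1/4}\sqrt{\cosh\pi t_j}},&
 \check g(t,Y)&=\sqrt{\cosh\pi t}\int_0^\infty g(v)\,
 K_{\I t}\Bigl(\frac{2\pi Y}v\Bigr)\frac{\mathrm dv}{\sqrt v}.
\end{align*}
For $\psi(y)=g(Y/y)$, unfolding shows that
$\langle P_\psi,u_j\rangle=-\frac12\rho_j(Y\cosh\pi t_j)^{-1/2}\check g(t_j,Y)$.
Thus~\eqref{unfold} becomes
\begin{equation}\label{spectral}
 \sum_cS_c(n)\,g\Bigl(\frac cC\Bigr)
 =-\sqrt C\sum_j\alpha_j(n)\,\check g(t_j,Y),\qquad Y=\frac{\sqrt D}{4C}.
\end{equation}

Let $0<\Delta\le\frac14$. We say that a real smooth function $g$ has
\emph{width} $\Delta$ if it is supported in $[\frac12,3]$ and satisfies
$\int|g'|\ll1$ and $\int|g''|\ll\Delta^{-1}$. Let
$\tilde g(s)=\int g(v)v^{s-1}\dd v$. Appendix~\ref{app:Bessel} shows that,
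for $t\ge t_1$,
\begin{align}
 \check g(t,Y)&\ll\frac{(1+Y)^6}{t^{3/2}(1+t\Delta)},\label{K1}\\
 \check g(t,Y)&=\Im\bigl\{\beta(t)\,\tilde g(\tfrac12-\I t)\,(\pi Y)^{\I t}\bigr\}
 +O\bigl((Y^2+Y^6)\,t^{-5/2}\bigr).\label{K2}
\end{align}
Here $\beta(t)$ is independent of $g$ and $Y$, $|\beta(t)|\asymp t^{-1/2}$,
and $\tilde g(\frac12-\I t)\ll t^{-1}(1+t\Delta)^{-1}$.

\subsection{Central Values of $L$-Functions}
We write $D=D_0w^2$ with $D_0$ squarefree. Then $-D_0\equiv1\pmod 8$ is a
fundamental discriminant, and we denote its character by $\chi$. We choose
each $u_j$ to be a combination, with bounded coefficients, of the forms
$f(mz)$ in the old class of one $L^2$-normalized newform $f=f_j$ of level
dividing $2M$ (see~\cite{BM}). Let $\lambda_f$ denote the normalized Hecke
eigenvalues of $f$. We use the following known results.

(a) The set $\Gamma\backslash\mathcal Q_{D_0}$ is one orbit of the class
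group. As $2$ splits in $\mathbb Q(\sqrt{-D_0})$, the maps $z\mapsto mz$ take
it bijectively to such an orbit at the level of $f$, and
$W_{D_0}(f(m\,\cdot))=W_{D_0}(f)$ is the toric period of $f$. The explicit
form of Waldspurger's formula~\cite{Zh,CST} gives, with absolute constants,
\begin{equation}\label{Wald}
 W_{D_0}(f)^2\asymp\sqrt{D_0}\;
 \frac{L(\frac12,f)\,L(\frac12,f\otimes\chi)}{L(1,\Ad f)}.
\end{equation}
The central values are non-negative~\cite{Guo}. Moreover
$L(1,\Ad f_j)\gg t_j^{-\ep}$ and $\rho_j^2\ll t_j^\ep\cosh\pi t_j$
by~\cite{HL}.

(b) Let $p$ be an odd prime and $T_pF(z)=F(pz)+\sum_{b\bmod p}F((z+b)/p)$.
For odd $F$, the action of $T_p$ on Heegner divisors~\cite[\S II.1]{GKZ} reads
\begin{equation}\label{Hecke}
 W_D(T_pF)=\Bigl(\frac{-4}p\Bigr)\bigl(W_{Dp^2}(F)+p\,W_{D/p^2}(F)\bigr)
 +\Bigl(\frac{-D}p\Bigr)W_D(F),
\end{equation}
where $W_{D/p^2}=0$ if $p^2\nmid D$. The sign $(\frac{-4}p)$ arises because
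the class of $k$ is multiplied by $p$, and $k\mapsto-k$ is the reflection.
By induction,
\[
 W_D(u_j)=\Bigl(\frac{-4}w\Bigr)\sqrt w\;W_{D_0}(u_j)
 \sum_{r\mid w}\frac{\mu(r)\chi(r)}{\sqrt r}\,\lambda_{f_j}\Bigl(\frac wr\Bigr).
\]
We also have $|\lambda_f(m)|\le\tau(m)m^{7/64}$ by~\cite{KS}.

(c) With $f$ running over the newforms of level dividing $4$, and $T,X\ge1$,
\begin{gather}
 \sum_{t_f\le T}L(\tfrac12,f)^2\ll T^{2+\ep},\qquad
 \sum_{t_f\le T}L(\tfrac12,f\otimes\chi)^3\ll(D_0T^2)^{1+\ep},\label{mom}\\
 \sum_{D_0\le X}L(\tfrac12,f\otimes\chi)^2\ll(Xt_f)^{1+\ep}.\label{HB}
\end{gather}
The first bound is the standard consequence of the spectral large
sieve~\cite{DI}. The second is the cubic moment bound of Andersen and
Wu~\cite[\S4]{AW}, which extends those of Conrey and Iwaniec~\cite{CI} and
Young~\cite{Yo} to general level. The third follows from Heath-Brown's
quadratic large sieve; see Appendix~\ref{app:HB}.

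From (a) and (b) we get
\[
 \alpha_j(n)^2\ll(Dt_j)^\ep\,w^{7/32}\,
 L(\tfrac12,f_j)\,L(\tfrac12,f_j\otimes\chi).
\]
Put
\[
 \Lambda=D_0^{1/6}w^{7/64}\le D^{1/6}.
\]
H\"older's inequality with exponents $2,3,6$ and~\eqref{mom}, followed by the
Cauchy--Schwarz inequality, gives
\begin{equation}\label{alpha1}
 \sum_{t_j\le T}\alpha_j(n)^2\ll(DT)^\ep\Lambda^2T^2,\qquad
 \sum_{t_j\le T}|\alpha_j(n)|\ll(DT)^\ep\Lambda T^2.
\end{equation}
For functions of $n$ we write
$\|F\|_p=\bigl(X^{-1}\sum_{X<n\le2X}|F(n)|^p\bigr)^{1/p}$.
We apply~\eqref{HB} to $D_0\le16X/w^2$ and sum over $w$, which is possible
since $\sum w^{7/16-2}$ converges. This gives
$\|\alpha_j\|_4^4\ll(Xt_j)^\ep\,t_j\,L(\frac12,f_j)^2$, and hence
by~\eqref{mom}
\begin{equation}\label{alpha2}
 \sum_{t_j\le T}\|\alpha_j\|_4\ll(XT)^\ep\,T^{9/4}.
\end{equation}

\subsection{The Remainder for Every $n$}\label{sec:every}
Let $C\ge N_0(n)$, so that $Y\le\log^2D$. For $1\le\xi\le2$ let $g$ be the
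convolution of the indicator function of $[1,\xi]$ with a non-negative bump of
mass $1$ at scale $\Delta$, supported in $[-\Delta,\Delta]$. Then $g$ has
width $\Delta$. By~\eqref{Weil}, the left side of~\eqref{spectral} differs
from $B(n;C,\xi C)$ by $O(C^\ep(1+\Delta C))$. Therefore~\eqref{K1} gives
\begin{equation}\label{key}
 B^*(n,C)\ll(CD)^\ep\Bigl(1+\Delta C+\sqrt C\sum_j
 \frac{|\alpha_j(n)|}{t_j^{3/2}(1+t_j\Delta)}\Bigr).
\end{equation}
By~\eqref{alpha1} the sum over $j$ is $\ll D^\ep\Lambda\Delta^{-1/2-\ep}$.
If $C\ge\Lambda^2$ we take $\Delta=\frac14(\Lambda^2/C)^{1/3}$, and otherwise
we use~\eqref{Weil}. In both cases
\begin{equation}\label{point}
 B^*(n,C)\ll(CD)^\ep(\Lambda C)^{2/3}.
\end{equation}

We next average over the cutoff, as is done for the hyperbolic circle problem
in~\cite{Ch}. Take the same $g$ with $\Delta=1/(4C)$. For $C\le x\le2C$, the
formulas~\eqref{spectral}, \eqref{K2} and~\eqref{alpha1} give
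\[
 B(n;x,\xi x)=-\sqrt x\;\Im\sum_jb_j\,x^{-\I t_j}
 +O\bigl((CD)^\ep\Lambda\sqrt C\bigr),\qquad
 b_j\ll\frac{|\alpha_j(n)|}{t_j^{3/2}(1+t_j/C)},
\]
where $b_j$ does not depend on $x$. Inserting a smooth majorant in $\log x$
and expanding the square, we find
\[
 \int_C^{2C}\Bigl|\sum_jb_jx^{-\I t_j}\Bigr|^2\frac{\mathrm dx}x
 \ll\sum_{m\ge0}\Bigl(\sum_{m<t_j\le m+1}|b_j|\Bigr)^2
 \ll\sum_jt_j|b_j|^2\ll(CD)^\ep\Lambda^2 .
\]
So, uniformly in $\xi$,
\begin{equation}\label{meanN}
 \frac1C\int_C^{2C}B(n;x,\xi x)^2\dd x\ll(CD)^\ep\Lambda^2C .
\end{equation}

Finally we fix $n$ and argue by almost periodicity, as in~\cite{PR}. Suppose
that $R(n,N)=o(N^{-1/2})$ as $N\to\infty$. For a fixed smooth $g$ supported in
$[\frac12,3]$, the left side of~\eqref{spectral} is then $o(\sqrt C)$
by~\eqref{inverse}. By~\eqref{K2}, the absolutely convergent trigonometric
series
\[
 \Im\sum_j\alpha_j(n)\,\beta(t_j)\,\tilde g(\tfrac12-\I t_j)\,(\pi Y)^{\I t_j}
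\]
tends to $0$ as $\log Y\to-\infty$, and so all its coefficients vanish. As $g$
is arbitrary, $\sum_{t_j=t}\alpha_j(n)=0$ for every $t$. Now~\eqref{spectral},
with $C=M$ and $g$ concentrated near $1$, gives $S_M(n)=0$. This
contradicts~\eqref{Weil}.

We substitute~\eqref{point} and~\eqref{meanN} into~\eqref{blocks}, using
Minkowski's inequality for the latter, and arrive at the first result.

\begin{theorem}\label{thm1}
For all $n\ge1$ and $N\ge N_0(n)$,
\begin{align*}
 R(n,N)&\ll(nN)^\ep\,E(n,N)\,\Lambda^{2/3}N^{-1/3},\\
 \Bigl(\frac1N\int_N^{2N}R(n,x)^2\dd x\Bigr)^{1/2}
 &\ll(nN)^\ep\,E(n,N)\,\Lambda\,N^{-1/2}.
\end{align*}
In particular, for fixed $\alpha>0$,
\[
 R(n,\alpha\sqrt n)\ll D_0^{-1/18}w^{-25/96}n^\ep\ll n^{-1/18+\ep},
\]
and the root mean square of $R(n,N)$ over
$\alpha\sqrt n\le N\le2\alpha\sqrt n$ is $O(n^{-1/12+\ep})$.
For every $n$ we have $\limsup_{N\to\infty}\sqrt N\,|R(n,N)|>0$.
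\end{theorem}

\section{Dedekind Sums and the Large Sieve}\label{sec:sieve}

\subsection{Neighbouring Fractions}
Let $V$ be a real Schwartz function whose Fourier transform
$\widehat V(y)=\int V(x)e(-xy)\dd x$ is supported in $[-\Omega,\Omega]$. Let
$a_c$ be real numbers supported on $C<c\le2C$. Poisson summation and the first
expression in~\eqref{Sc} give
\begin{equation}\label{Poisson}
 \sum_{n\in\mathbb Z}V\Bigl(\frac nX\Bigr)\Bigl(\sum_ca_cS_c(n)\Bigr)^2
 =X\widehat V(0)\sum_ca_c^2\,\frac{\varphi(c)}c
 +2X\,\Re\sum_{1\le\ell\le4\Omega C^2/X}U_\ell,
\end{equation}
where $\varphi$ is Euler's function and
\[
 U_\ell=\sum_{c,c'}\frac{a_ca_{c'}}{\sqrt{cc'}}\,
 \widehat V\Bigl(-\frac{X\ell}{cc'}\Bigr)
 \sum_{\substack{d\bmod c,\ d'\in\mathbb Z\\(c,d)=(c',d')=1\\c'd-cd'=\ell}}
 \omega(d,c)\,\overline{\omega(d',c')} .
\]
The classical large sieve amounts to estimating $U_\ell$ trivially, and it
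loses a factor $C^2/X$ when $C>\sqrt X$. We shall lose only the square root of
this factor.

For given $c$ and $d$ fix
$\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)
\in SL(2;\mathbb Z)$.
The primitive vectors $(c',d')$ with $c'd-cd'=\ell$ are exactly the vectors
$(\ell,u)\gamma$ with $u\in\mathbb Z$, $(u,\ell)=1$. Complete $(\ell,u)$ to
$\gamma''=\bigl(\begin{smallmatrix}v&*\\\ell&u\end{smallmatrix}\bigr)
\in SL(2;\mathbb Z)$, and write
$\gamma'=\gamma''\gamma=
\bigl(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\bigr)$. Then
\[
 \frac dc-\frac{d'}{c'}=\frac\ell{cc'},\qquad
 \frac u\ell+\frac ac=\frac{c'}{c\ell},\qquad
 \frac v\ell-\frac{a'}{c'}=\frac c{c'\ell}.
\]
Rademacher's function $\Phi(\gamma)=(a+d)/c-12s(d,c)$ satisfies
$\Phi(\gamma')=\Phi(\gamma'')+\Phi(\gamma)-3$ when $c,c',\ell$ are
positive~\cite[Chapter 4]{RG}. Combining these identities we recover the
three-term relation
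\[
 12\bigl(s(d,c)-s(d',c')+s(u,\ell)\bigr)
 =\frac{c^2+c'^2+\ell^2}{cc'\ell}-3,
\]
which means that
\begin{equation}\label{three}
 \omega(d,c)\,\overline{\omega(d',c')}=\overline{\omega(u,\ell)}\;
 e\Bigl(\frac38-\frac{c^2+c'^2+\ell^2}{8cc'\ell}\Bigr),\qquad c'=\ell a+uc .
\end{equation}
Up to a smooth factor, the product of two multipliers is thus a single
multiplier with modulus $\ell$.

\subsection{The Upper Bound}
Let $1\le C\le X$, and let $a_c$ be the indicator function of an interval
$J\subset(C,2C]$ containing $|J|$ integers. If $M=2$, then $c$ is even and $a$
is odd, so the condition $M\mid c'$ is equivalent to $M\mid\ell$. Hence
$U_\ell=0$ unless $M\mid\ell$, and in that case we can drop the condition
$M\mid c'$.

The sum over $d$ is a sum over $a$ modulo $c$. The shift
$(a,u)\mapsto(a+c,u-\ell)$ changes neither $c'$ nor $u\bmod\ell$. We may
therefore let $u$ run modulo $\ell$ and $a$ over the integers, and we obtain
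\[
 U_\ell=\sum_{c\in J}\frac1{\sqrt c}
 \sum_{\substack{u\bmod\ell\\(u,\ell)=1}}\overline{\omega(u,\ell)}
 \sum_{\substack{a\in\mathbb Z\\(a,c)=1}}G_c(\ell a+uc),
\]
where
\[
 G_c(x)=\frac{\mathbf 1_J(x)}{\sqrt x}\,
 \widehat V\Bigl(-\frac{X\ell}{cx}\Bigr)\,
 e\Bigl(\frac38-\frac{c^2+x^2+\ell^2}{8cx\ell}\Bigr).
\]
Since $\ell\ll C^2/X$, each of $X\ell/cx$, $c/x\ell$, $x/c\ell$ and $\ell/cx$
is bounded and monotone on $J$. So the supremum and the total variation of
$G_c$ are $O(C^{-1/2})$.

We remove the condition $(a,c)=1$ by M\"obius inversion. For $r\mid(a,c)$ the
argument of $G_c$ is $rx$, where $x\equiv uc/r\pmod\ell$, and we detect this
congruence by additive characters. The sum over $u$ is then again one of the
real sums~\eqref{Sc}:
\[
 U_\ell=\sum_{c\in J}\frac1{\sqrt{c\ell}}\sum_{r\mid c}\mu(r)
 \sum_{h\bmod\ell}S_\ell\Bigl(\frac{hc}r\Bigr)
 \sum_{x\in\mathbb Z}G_c(rx)\,e\Bigl(\frac{hx}\ell\Bigr).
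\]
The last sum is $\ll C^{1/2}$ for $h=0$, and $\ll C^{-1/2}\ell/|h|$ for
$0<|h|\le\ell/2$. By~\eqref{Weil} and $\ell\ll C$ we get
$U_\ell\ll|J|\,C^\ep\ell^{-1/2}$. We now choose $V\ge0$ with $V\ge1$ on
$[1,2]$, and~\eqref{Poisson} yields
\begin{equation}\label{LS}
 \sum_{X<n\le2X}\Bigl(\sum_{c\in J}S_c(n)\Bigr)^2
 \ll X^\ep\bigl(X+C\sqrt X\bigr)\,|J|\qquad(1\le C\le X).
\end{equation}

Every initial segment of $(C,2C]$ is a union of $O(\log2C)$ intervals from a
fixed binary subdivision, and the intervals of the subdivision have total size
$O(C\log2C)$. The Cauchy--Schwarz inequality and~\eqref{LS} therefore give
\begin{equation}\label{small}
 \frac{\|B^*(\cdot,C)\|_2}C\ll X^\ep\bigl(C^{-1/2}+X^{-1/4}\bigr)
 \qquad(1\le C\le X).
\end{equation}
For $C>X$ we go back to~\eqref{key}. Minkowski's inequality and~\eqref{alpha2}
give
$\|B^*(\cdot,C)\|_2\ll C^\ep(1+\Delta C+\sqrt C\,\Delta^{-3/4-\ep})$,
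and with $\Delta=\frac14C^{-2/7}$ this becomes
\begin{equation}\label{large}
 \frac{\|B^*(\cdot,C)\|_2}C\ll C^{-2/7+\ep}\qquad(C>X).
\end{equation}
If $2^i\le C<2^{i+1}$, then $B^*(n,C)\le2B^*(n,2^i)+B^*(n,2^{i+1})$. Hence
by~\eqref{blocks}, for $X<n\le2X$,
\[
 \sup_{N\ge N_0(n)}\frac{|R(n,N)|}{E(n,N)}
 \ll\sum_{2^i\gg\sqrt X/\log^2X}\frac{B^*(n,2^i)}{2^i}.
\]
By~\eqref{small} and~\eqref{large} the norm $\|\cdot\|_2$ of the right side is
$O(X^{-1/4+\ep})$.

\subsection{The Lower Bound}
Fix $0<\delta\le1$ and $K\ge1$. Let $X$ be large and
$\sqrt X/\log X\le C\le K\sqrt X$. In this subsection implied constants may
depend on $\delta$ and $K$.

We now choose $V$ below the indicator function of $(1,1+\delta)$, with
$\widehat V(0)>0$. A small multiple of $(x-1)(1+\delta-x)V_0(x)^2$ will do,
where $V_0$ is a real band-limited Schwartz function concentrated near
$1+\delta/2$. We take $a_c=g(c/C)$, where $0\le g\le1$ is smooth, supported in
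$(1,1+\sigma)$ with $\sigma\le\delta$, and equal to $1$ on the middle half of
this interval.

The first term on the right of~\eqref{Poisson} is $\gg\sigma XC$. In the
second term only boundedly many $\ell$ occur, and the inner sum of $U_\ell$
has at most $\ell$ terms, so this term is $O(\sigma^2XC)$. We fix $\sigma$ so
small that the first term dominates. Then $F(n)=C^{-1/2}\sum_cS_c(n)g(c/C)$
satisfies
\[
 \sum_{X<n<(1+\delta)X}F(n)^2\gg X .
\]
On the other hand~\eqref{spectral}, \eqref{K1} and~\eqref{alpha2} show that
\[
 \|F\|_4\ll X^\ep\sum_j\|\alpha_j\|_4\,t_j^{-5/2}\ll X^\ep .
\]
By the Cauchy--Schwarz inequality, $|F(n)|\gg1$ for $\gg X^{1-\ep}$ integers
$n$ in $(X,(1+\delta)X)$. For each of these~\eqref{inverse} gives
\begin{equation}\label{lower}
 \max_{C\le N\le(1+\delta)C}|R(n,N)|\gg\sqrt{\frac CD}\;
 \sinh\frac{\pi\sqrt D}{2(1+\delta)C}.
\end{equation}
Taking $\delta=\frac12$ and $C=\alpha\sqrt{3X/2}$, and combining this with the
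upper bound and Chebyshev's inequality, we obtain the main result.

\begin{theorem}\label{thm2}
For $X\ge2$,
\begin{equation}\label{main}
 \sum_{X<n\le2X}\ \sup_{N\ge N_0(n)}\frac{R(n,N)^2}{E(n,N)^2}\ll X^{1/2+\ep}.
\end{equation}
Hence, for $0<\ep<1$, all but $O(X^{1-\ep})$ of the integers $n\le X$ satisfy
\[
 |R(n,N)|\le n^{-1/4+\ep}E(n,N)\qquad\text{for every }N\ge N_0(n).
\]
The exponents $1/2$ and $-1/4$ are best possible: for each $\alpha>0$ there
are $X^{1-o(1)}$ integers $n\le X$ such that $|R(n,N)|\gg_\alpha n^{-1/4}$ for
some $N\in[\alpha\sqrt n,2\alpha\sqrt n]$.
\end{theorem}

\subsection{The Number of Terms}
Let $\nu(n)$ be the least positive integer such that $|R(n,N)|<\frac12$ for
all $N\ge\nu(n)$. Every partial sum of~\eqref{exact} from that point on rounds
to $A_n$, respectively $A_n^\circ$. We write
\[
 \nu(n)=\kappa(n)\,\frac{\sqrt D}{\log D}.
\]
For fixed $\kappa>0$ and $N\ge\kappa\sqrt D/\log D$ we have
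$E(n,N)\le D^{\pi/2\kappa}$, and $N\ge N_0(n)$ once $n$ is large.

In this range Theorem~\ref{thm1} gives $R(n,N)\ll D^{\pi/2\kappa-1/18+\ep}$,
which tends to $0$ if $\kappa>9\pi$. For a lower bound let $c$ be the power of
$2$ with $\frac\pi4<c\log D/\sqrt D\le\frac\pi2$. By~\eqref{Weil}, the term
of~\eqref{exact} with this $c$ has absolute value at least
$8\sinh(\log D)/(c\sqrt D)\gg\log D$. For large $n$ one of $|R(n,c-1)|$ and
$|R(n,c)|$ therefore exceeds $\frac12$, and $\nu(n)\ge c$.

If $n$ is large and $\kappa(n)>\kappa$, then $|R(n,N)|\ge\frac12$ for some
real $N\ge\kappa\sqrt D/\log D$. The supremum in~\eqref{main} is then at least
$\frac14D^{-\pi/\kappa}$. So at most $O(X^{1/2+\pi/\kappa+\ep})$ such $n$ lie
in $(X,2X]$.

Finally let $\kappa<2\pi$. We choose $\kappa'>\max(\kappa,\pi)$ and $\delta>0$
with $\kappa\sqrt{1+\delta}<\kappa'$ and $(1+\delta)\kappa'<2\pi$, and we
apply~\eqref{lower} with $C=\kappa'\sqrt{8X}/\log8X$. For large $X$ we have
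$C>\kappa\sqrt D/\log D$ for all $n$ in $(X,(1+\delta)X)$. The right side
of~\eqref{lower} is
\[
 \gg X^{\frac{\pi}{2(1+\delta)\kappa'}-\frac14}(\log X)^{-1/2},
\]
which tends to infinity. Hence $\kappa(n)>\kappa$ for $\gg X^{1-\ep}$ of these
$n$. We have proved the following.

\begin{theorem}\label{thm3}
We have $\nu(n)\asymp\sqrt n/\log n$ for all large $n$. More precisely,
\[
 \frac\pi4\le\liminf_{n\to\infty}\kappa(n)\le
 \limsup_{n\to\infty}\kappa(n)\le9\pi .
\]
For fixed $\kappa>0$,
\[
 \#\{n\le X:\kappa(n)>\kappa\}=
 \begin{cases}X^{1-o(1)}&\text{for $\kappa<2\pi$,}\\[1mm]
 O\bigl(X^{\frac12+\frac\pi\kappa+\ep}\bigr)&\text{for $\kappa>2\pi$.}\end{cases}
\]
\end{theorem}

\section{Lindel\"of Hypothesis}\label{sec:Lind}

One would like to remove the exceptional set from Theorem~\ref{thm2}. In this
section we take $M=1$ and assume that, for every $\ep>0$,
\begin{equation}\label{hyp}
 R(n,N)\ll n^{-1/4+\ep}\qquad\text{for all $n\ge1$ and $N\ge\sqrt n$}.
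\end{equation}
We shall isolate a single term of~\eqref{spectral}. Let $f=u_{j_0}$ be an odd
newform of level $2$ with $L(\frac12,f)\ne0$, and let $t=t_{j_0}$. Such forms
exist. Indeed, we saw in section~\ref{sec:every} that some $\alpha_j(n)$ is
non-zero, which forces $L(\frac12,f_j)\ne0$ by~\eqref{Wald}, whereas odd forms
of level $1$ have vanishing central value.

Fix a small $\sigma>0$. Let $\mathcal K$ be convolution with a smooth
non-negative point-pair invariant of mass $1$, supported within hyperbolic
distance $\sigma$. Then $\mathcal Ku_j=h(t_j)u_j$, where $h(t)=1+O_f(\sigma)$
and $|h(t_j)|\le\frac13$ for $t_j$ beyond some $T_0$. By strong multiplicity
one there is a real polynomial $\mathcal T$ in finitely many $T_p$, $p$ odd,
which fixes $f$ and annihilates every other $u_j$ with $t_j\le T_0$. Its
eigenvalues $\theta_j$ are bounded. Below, constants implied by $\ll$ may
depend on $f$ and $\sigma$, while those in the exponents depend only on $f$.

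Let $D$ be large and $m=\lceil\log D\rceil$. Fix a real smooth $g$ supported
in $[\frac12,3]$ with $\tilde g(\frac12-\I t)\ne0$. By~\eqref{K2} we can choose
$Y$ with
\[
 \E^{-2\pi/t}\le10\,\E^{m\sigma}\,Y\le1,\qquad|\check g(t,Y)|\gg1 .
\]
Put $\psi(y)=g(Y/y)$. Since $\mathcal K$ commutes with isometries, we have
$\mathcal K^mP_\psi=P_{\psi_m}$ for a function $\psi_m$ supported in
$[\frac13Y\E^{-m\sigma},\frac15]$. The operator $\mathcal K$ does not increase
the supremum norm, and its last application controls one derivative. Hence
$|\psi_m|+|y\psi_m'|\ll1$.

In~\eqref{unfold} for $\psi_m$ only $c\ge\sqrt n$ occur. So~\eqref{inverse}
and~\eqref{hyp} give $W_{D'}(P_{\psi_m})\ll D^{1/4+O(\sigma)}$ for every
$D'\equiv7\pmod8$ with $D'\asymp D$. By~\eqref{Hecke} the same bound holds for
\[
 W_D(\mathcal T\mathcal K^mP_\psi)=-\frac{D^{1/4}}{2\sqrt Y}
 \sum_j\theta_j\,h(t_j)^m\,\alpha_j(n)\,\check g(t_j,Y).
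\]
By~\eqref{K1} and~\eqref{alpha1}, the terms with $j\ne j_0$ contribute
$O(3^{-m}D^{1/6+\ep})=O(1)$ to the sum. Since $h(t)^m\gg D^{-O(\sigma)}$, we
conclude that $\alpha_{j_0}(n)\ll D^{O(\sigma)}$. As $\sigma$ is arbitrary and
$\rho_{j_0}\ne0$, formula~\eqref{Wald} gives the following.

\begin{theorem}\label{thm4}
Suppose that~\eqref{hyp} holds for the expansion of $A_n$. Then every odd Maass
newform $f$ of level $2$ with $L(\frac12,f)\ne0$ satisfies
\[
 L\Bigl(\frac12,f\otimes\Bigl(\frac{-D}{\cdot}\Bigr)\Bigr)\ll_{f,\ep}D^\ep
\]
for all squarefree $D\equiv7\pmod8$. Such forms $f$ exist.
\end{theorem}

\section{Concluding Remarks}

For almost all $n$ the remainder of the K3 expansion exhibits square-root
cancellation at $N\asymp\sqrt n$, and this fixes the threshold $2\pi$ for the
number of terms. For individual $n$ a gap remains between $1/18$ and $1/4$.
Theorem~\ref{thm4} shows that closing it is at least as hard as a case of the
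Lindel\"of hypothesis. Conversely, the Lindel\"of hypothesis, uniformly in $f$
and $\chi$, and the Ramanujan conjecture would allow us to replace $\Lambda$ by
$1$ in Theorem~\ref{thm1}. The exponent $1/4$ would then hold for every $n$ in
mean square over $N$.

It is natural to expect that $\kappa(n)\to2\pi$. We have not proved this even
for almost all $n$, because the lower bound~\eqref{lower} is known only for
$X^{1-o(1)}$ integers. We have also not computed the implied constants, so our
results do not certify a truncation for a given small $n$.

The relation~\eqref{three} holds in the same form for any power of the
multiplier of the Dedekind $\eta$-function. We therefore expect the method to
give the exponent predicted in~\cite{AA} for $p(n)$ for almost all $n$, but we
have not carried this out.

\appendix
\section{The Bessel Transform}\label{app:Bessel}

We prove~\eqref{K1} and~\eqref{K2}. From
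$K_{\I t}(x)=-\pi\,\Im I_{\I t}(x)/\sinh\pi t$ and the power series of
$I_{\I t}$ we get
\[
 \check g(t,Y)=\Im\Bigl\{\beta(t)\sum_{m\ge0}
 \frac{(\pi Y)^{2m+\I t}}{m!\,(1+\I t)_m}\,\tilde g(\tfrac12-2m-\I t)\Bigr\},
 \qquad\beta(t)=-\frac{\pi\sqrt{\cosh\pi t}}{\Gamma(1+\I t)\sinh\pi t}.
\]
Here $|\beta(t)|^2=\pi t^{-1}\coth\pi t$ and $|(1+\I t)_m|\ge t^m$. One or two
integrations by parts give
$\tilde g(\frac12-2m-\I t)\ll4^mt^{-1}(1+t\Delta)^{-1}$. If $t\ge Y^2$, the
terms with $m\ge1$ therefore contribute $O(Y^2t^{-5/2}(1+t\Delta)^{-1})$, and
both estimates follow.

If $t_1\le t<Y^2$, then $Y\gg1$. In
$K_{\I t}(x)=\frac12\int_{\mathbb R}\E^{-x\cosh u+\I tu}\dd u$ we move the
contour to $\Im u=\arctan t$, and obtain
\[
 \sqrt{\cosh\pi t}\;|K_{\I t}(x)|\le\E\,K_0\Bigl(\frac x{\sqrt{1+t^2}}\Bigr)
 \ll\log(2+t)\qquad(x\gg1).
\]
Thus $\check g(t,Y)\ll\log(2+t)\ll Y^6t^{-5/2}$. The main term of~\eqref{K2}
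obeys the same bound, so both estimates hold in this range too.

\section{The Quadratic Large Sieve}\label{app:HB}

We recall the standard deduction of~\eqref{HB}. By the approximate functional
equation and Mellin inversion, it is enough to prove the same bound for
\[
 \sum_{D_0\le X}\Bigl|\sum_{m\le L}\frac{\lambda_f(m)\chi(m)}{m^z}\Bigr|^2,
 \qquad L=(Xt_f)^{1+\ep},
\]
uniformly for $\Re z\ge\frac12$. Write $m=rs^2$ with $r$ squarefree. The Hecke
relations give
\[
 |\lambda_f(rs^2)|\le\sum_{a\mid r}|\lambda_f(a)|\,\sum_{b\mid s}\lambda_f(b)^2,
\]
and $\sum_{m\le x}\lambda_f(m)^2\ll x(xt_f)^\ep$ by~\cite[Theorem 8.3]{Iw}.
Heath-Brown's theorem~\cite{HB} states that
\[
 \sum_{D_0\le X}\Bigl|\sum_{r\le L}a_r\Bigl(\frac r{D_0}\Bigr)\Bigr|^2
 \ll(XL)^\ep(X+L)\sum_r|a_r|^2,
\]
where $D_0$ and $r$ are odd and squarefree. We have $\chi(r)=(r/D_0)$ and
$\chi(2)=1$, so even $r$ are covered by taking out the factor $2$. We apply
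the theorem for each $s$ and sum over $s$ by Minkowski's inequality. The
result is
\[
 \ll(XL)^\ep(X+L)\sum_{r\le L}\frac1r\Bigl(\sum_{a\mid r}|\lambda_f(a)|\Bigr)^2
 \Bigl(\sum_{s\le\sqrt L}\frac1s\sum_{b\mid s}\lambda_f(b)^2\Bigr)^2
 \ll(Xt_f)^{1+\ep}.
\]

\end{document}
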